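\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\restr}{\mathbin{\llcorner}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of a jump set slicing criterion]{A short proof of the Almi--Tasso criterion\\ for jump set slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}
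\subjclass[2020]{49Q20, 28A75, 26B30}
\keywords{Slicing, jump set, rectifiability, transversal projections}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Almi and Tasso which places the jump points of the curvilinear slices of a measurable function on a single rectifiable set. The structure theory of integralgeometric measures is replaced by two elementary lemmas on the mass of thin tubes. The proof does not need the oscillation hypothesis of the original statement.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Slicing studies the discontinuities of a function of several variables through its restrictions to families of curves. For this to be useful, one has to know that the jump points found in the different directions all lie on one rectifiable set. This is classical in $BV$ (see~\cite{AFP}), and it was proved for $BD$ in~\cite{ACDM} and for $GBD$ in~\cite{DM}. Almi and Tasso~\cite{AT} found a criterion which applies to measurable functions and to curved slices. The purpose of this note is to derive their criterion from textbook measure theory.

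We first describe the setting. Let $\Om\subseteq\R^n$ be open and let $P_\xi\colon\Om\to\xi^\bot$, $\xi\in\Sph$, be a \emph{family of curvilinear projections} in the sense of~\cite{AT} (see Section~\ref{sub:curv}). The fibre $P_\xi^{-1}(y)$ is traced by a solution $\gamma(t)=\varphi_\xi(y+t\xi)$ of $\ddot\gamma=F(\gamma,\dot\gamma)$, and $t^\xi_x$ denotes the time at which this curve passes through a point $x$ of the fibre. For $B\subseteq\Om$, $u\colon\Om\to\R^m$, and $g\colon\Om\times\R^n\to\R^m$, the slices are
\[
B^\xi_y:=\{t:\gamma(t)\in B\},\qquad
\hat u^\xi_y(t):=u(\gamma(t))\cdot g(\gamma(t),\dot\gamma(t))\quad\text{for }t\in\Om^\xi_y .
\]
We write $J_{\hat u^\xi_y}$ for the jump set of a slice and $[\hat u^\xi_y](t)$ for its jump at~$t$. For Borel sets $B\subseteq\Om$ and $p\in(1,\infty]$ let
\begin{equation}
\label{e:eta}
\eta_\xi(B):=\int_{\xi^\bot}\sum_{t\in B^\xi_y}\big(|[\hat u^\xi_y](t)|\wedge1\big)\,\di\HH^{n-1}(y),
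\qquad
\zeta_p(B):=\big\|\xi\mapsto\eta_\xi(B)\big\|_{L^p(\Sph)} .
\end{equation}
Carath\'eodory's construction turns the gauge $\zeta_p$ into the Borel measure
\[
\mathscr I_{u,p}(E):=\sup_{\delta>0}\ \inf\Big\{\sum_{i\in\N}\zeta_p(B_i):\ E\subseteq\bigcup_{i\in\N}B_i,\ B_i\text{ Borel},\ \diam B_i\le\delta\Big\}.
\]

\begin{theorem}
\label{t:main}
Let $(P_\xi)_{\xi\in\Sph}$ be a family of curvilinear projections on $\Om$, relative to a field $F\in C^\infty(\R^n\times\R^n;\R^n)$ which is $2$-homogeneous in the second variable. Let $u\colon\Om\to\R^m$ be measurable and $g\in C(\Om\times\R^n;\R^m)$. If $\mathscr I_{u,p}(\Om)<\infty$ for some $p\in(1,\infty]$, then there is a countably $(n-1)$-rectifiable Borel set $R\subseteq\Om$ such that
\begin{gather}
\label{e:main1}
J_{\hat u^\xi_y}\subseteq R^\xi_y\qquad\text{for $\HH^{n-1}$-a.e.\ $\xi\in\Sph$ and $\HH^{n-1}$-a.e.\ $y\in\xi^\bot$},\\
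\label{e:main2}
\HH^{n-1}\big(\big\{\xi\in\Sph:\ t^\xi_x\in J_{\hat u^\xi_{P_\xi(x)}}\big\}\big)>0\qquad\text{for every }x\in R .
\end{gather}
\end{theorem}

This is \cite[Theorem~1.1]{AT} without its second hypothesis, which asks that the set $\mathrm{Osc}_u(\rho)$ of points of nonvanishing radial oscillation be $\sigma$-finite for a curvilinear Favard measure. In~\cite{AT} that hypothesis supplies sets which meet almost every fibre in finitely many points. Such sets are needed to invoke the rectifiability theorem of~\cite{Tas22}, which rests in turn on a structure theorem of Besicovitch--Federer type.

We use none of these results, and prove the following statement directly. Given a continuous map $P$ from $\Om$ to an $(n-1)$-dimensional Euclidean space $V$, we call a Borel measure $\eta$ on $\Om$ \emph{$P$-atomic} if there is a Borel weight $j\colon\Om\to[0,\infty)$ with
\begin{equation}
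\label{e:atomic}
\eta(B)=\int_V\ \sum_{x\in B\cap P^{-1}(y)}j(x)\,\di\HH^{n-1}(y)\qquad\text{for every Borel set }B\subseteq\Om ,
\end{equation}
the measurability of the integrand being part of the requirement.

\begin{theorem}
\label{t:rect}
Let $(P_\xi)_{\xi\in\Sph}$ be a transversal family on $\Om$ and let $\mu$ be a finite Borel measure on $\Om$. There is a countably $(n-1)$-rectifiable Borel set $R_0\subseteq\Om$ such that, for $\HH^{n-1}$-a.e.\ $\xi\in\Sph$, every $\sigma$-finite $P_\xi$-atomic measure $\eta\ll\mu$ is concentrated on~$R_0$.
\end{theorem}

Theorem~\ref{t:main} follows because H\"older's inequality gives $\eta_\xi\ll\mathscr I_{u,p}$ for almost every~$\xi$.

To prove Theorem~\ref{t:rect}, take a thin tube around the fibre through $x$, cut it by a dyadic annulus centred at $x$, and divide its mass by its cross-section. The classical argument allows three alternatives: these ratios tend to zero, they blow up, or the set under study accumulates at $x$ along the fibre. Finite slices serve to exclude the third. We observe that, if the maximal function of the projected measure is finite at $P_\xi(x)$, then the ratios are \emph{summable over the annuli}, and that this can replace all information on the fibre (Lemma~\ref{l:tubes}). Next, at the scale of its diameter any set is covered by two annuli centred at points of the set. This turns small ratios directly into a Lipschitz bound (Lemma~\ref{l:graph}). Neither disintegrations nor an analysis of purely unrectifiable sets are required.

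Let us indicate what is due to earlier work. The closest statement is Tasso's \cite[Theorem~1.4]{Tas25}, which treats dominated families of measures without assuming finite slices. For orthogonal projections, Theorem~\ref{t:rect} is essentially its codimension-one case, and \cite{Tas25} also considers more general projections. As described in the introduction of that paper, the result is drawn from the techniques built there for a projection theorem for measures with atomic disintegrations. Our contribution is therefore the direct proof, rather than the formulation of Theorem~\ref{t:rect}. The idea that $p>1$ yields absolute continuity in the direction variable comes from~\cite{Tas22}. Lemma~\ref{l:tubes} descends from Besicovitch's three alternatives (\cite{Bes}, \cite[3.3.4]{Fed}), which were extended to transversal families in~\cite{HJJL}, and its covering step adapts the one behind the density theorem of Mickle and Rad\'o~\cite{MR}. Lemma~\ref{l:graph} takes the place of the double cone argument of \cite[3.3.6]{Fed} and \cite[Lemma~15.14]{Mat}.

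\subsection*{Plan of the paper.} Section~\ref{s:prelim} lists the standard tools and the properties of the projections that we use. Theorem~\ref{t:rect} is proved in Section~\ref{s:rect} and Theorem~\ref{t:main} in Section~\ref{s:main}.

\section{Preliminaries and notation}
\label{s:prelim}

\subsection{Basic notation}
We assume $n\ge2$ and put $d:=n-1$. (For $n=1$, Theorem~\ref{t:main} only says that a measurable function has countably many jumps, which is shown in the proof of Lemma~\ref{l:meas}.) We denote by $\BB_r(y)$ an open ball, by $\omega_d$ the volume of the unit ball of $\R^d$, by $\pi_\xi$ the orthogonal projection onto $\xi^\bot$, and by $\sigma$ the measure $\HH^d\restr\Sph$. For $E\subseteq\Om\times\Sph$ we write $E_\xi:=\{x:(x,\xi)\in E\}$. Borel measures are extended to all sets as outer measures.

A set is \emph{countably $d$-rectifiable} if it is a countable union of Lipschitz images of bounded subsets of $\R^d$. A \emph{jump point} of a measurable function of one variable is a point where the two one-sided approximate limits exist, are finite, and differ. The jump is the difference of these limits, and is set to zero at all other points.

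Besides the theorems of Fubini and Radon--Nikodym and Lebesgue's density theorem, we use three standard facts.
\begin{itemize}
\item \emph{Vitali's lemma} \cite[Theorem~1.2]{Hei}. A family of balls of $\R^d$ with bounded radii has a countable disjoint subfamily whose five-fold enlargements cover the union of the family.
\item \emph{Finiteness of the maximal function} \cite[Chapter~2]{Mat}. For a finite Borel measure $\nu$ on $\R^d$, one has $\sup_{r>0}r^{-d}\nu(\BB_r(y))<\infty$ for $\LL^d$-a.e.\ $y$.
\item \emph{The Lusin--Novikov theorem} \cite[Theorem~18.10]{Kec}. If $X,Y$ are Polish spaces and $\Gamma\subseteq Y\times X$ is a Borel set with a countable section over each point of $Y$, then $\Gamma$ is a countable disjoint union of graphs of Borel maps defined on Borel subsets of $Y$.
\end{itemize}
The last of these serves only to check measurability.

\subsection{Curvilinear projections}
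\label{sub:curv}

\begin{definition}[Transversality]
\label{d:trans}
Let $S_i:=\{\xi\in\Sph:|\xi\cdot e_i|\ge1/\sqrt n\}$. Lipschitz maps $P_\xi\colon\Om\to\xi^\bot$ form a \emph{transversal family} if $\xi\mapsto\pi_{e_i}(P_\xi(x))$ is of class $C^2$ on $S_i$ for all $i$ and $x$, and there are $C',C''>0$ with the following property. For all $i$ and all distinct $x,z\in\Om$, the map
\[
S_i\ni\xi\longmapsto\frac{\pi_{e_i}(P_\xi(z)-P_\xi(x))}{|z-x|}
\]
has first and second derivatives bounded by $C''$, and its Jacobian has modulus at least $C'$ wherever the map has norm at most $C'$.
\end{definition}

By the definitions in \cite[Sections~2.2 and~3.1]{AT}, a family of curvilinear projections is transversal and is \emph{parametrized} in the following sense. There is a smooth map $(w,\xi)\mapsto\varphi_\xi(w)\in\R^n$, defined on an open subset of $\R^n\times\Sph$, such that each $\varphi_\xi$ restricts to a bi-Lipschitz bijection from $\varphi_\xi^{-1}(\Om)$ onto $\Om$, and
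\begin{equation}
\label{e:param}
\varphi_\xi^{-1}(x)=P_\xi(x)+t^\xi_x\,\xi\qquad\text{for }x\in\Om .
\end{equation}
We use no other part of the definition. In particular, the differential equation plays no role. The map $(w,\xi)\mapsto(\varphi_\xi(w),\xi)$ is a continuous bijection from a $\sigma$-compact set onto $\Om\times\Sph$, so its inverse is Borel. Hence $P_\xi(x)$ and $t^\xi_x$ are Borel functions of $(x,\xi)$.

It is convenient to express transversality in coordinates. The $2n$ caps $\{\xi\in\Sph:\pm\xi\cdot e_i>1/\sqrt n\}$ cover the sphere up to finitely many points. Fix one of them, identify $e_i^\bot$ with $\R^d$, and for $\lambda$ in the ball $\Lambda:=\{\lambda\in e_i^\bot:|\lambda|^2<1-1/n\}$ put
\begin{equation}
\label{e:chart}
\xi(\lambda):=\lambda\pm\sqrt{1-|\lambda|^2}\,e_i,\qquad Q_\lambda:=\pi_{e_i}\circ P_{\xi(\lambda)}\colon\Om\to\R^d .
\end{equation}
The map $(x,\lambda)\mapsto Q_\lambda(x)$ is continuous in each variable, and thus Borel.

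\begin{lemma}
\label{l:trans}
There is $L\ge1$ such that the following holds for all $\lambda\in\Lambda$ and all distinct $x,z\in\Om$.
\begin{enumerate}
\item If $\lambda'\in\Lambda$ and $Q_{\lambda'}(z)=Q_{\lambda'}(x)$, then $|Q_\lambda(z)-Q_\lambda(x)|\le L|\lambda-\lambda'|\,|z-x|$.
\item If $0<s<\min\{1/L,\dist(\lambda,\partial\Lambda)\}$ and $|Q_\lambda(z)-Q_\lambda(x)|\le s|z-x|/L$, then $Q_{\lambda'}(z)=Q_{\lambda'}(x)$ for some $\lambda'\in\BB_s(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T(\lambda):=(Q_\lambda(z)-Q_\lambda(x))/|z-x|$. The chart $\xi(\cdot)$ is smooth on $\overline\Lambda$ and has Jacobian at least $1$. By Definition~\ref{d:trans} there are therefore $C,b>0$, independent of $x$ and $z$, such that $T$ and $DT$ are $C$-Lipschitz on $\Lambda$, and $\|DT(\lambda)^{-1}\|\le b$ whenever $|T(\lambda)|\le C'$. Take $L:=\max\{1,C,1/C',4b,bC\}$. Then (1) is immediate.

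In (2) we have $|T(\lambda)|\le s/L\le C'$. On the closed ball of centre $\lambda$ and radius $s/2$, the map $\lambda'\mapsto\lambda'-DT(\lambda)^{-1}T(\lambda')$ has derivative of norm at most $bCs/2\le1/2$, and it moves the centre by at most $bs/L\le s/4$. It is thus a contraction of this ball into itself, and its fixed point is a zero of~$T$.
\end{proof}

\section{Proof of Theorem~\ref{t:rect}}
\label{s:rect}

In this section $\mu$ is a finite Borel measure on $\Om$ and $(Q_\lambda)_{\lambda\in\Lambda}$ is as in~\eqref{e:chart}. For $x\in\Om$, $\lambda\in\Lambda$, $r>0$, and $k\in\N$, consider the tubes and the annuli
\[
U_\lambda(x,r):=Q_\lambda^{-1}\big(\BB_r(Q_\lambda(x))\big),\qquad
A_k(x):=\{z\in\Om:2^{-k-2}<|z-x|\le2^{-k}\},
\]
and set
\begin{align*}
M(x,\lambda)&:=\sup_{r>0}\ r^{-d}\mu\big(U_\lambda(x,r)\big),\\
\delta_k(x,\lambda,r)&:=r^{-d}\mu\big(U_\lambda(x,r)\cap A_k(x)\big),\\
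\theta_N(x,\lambda)&:=\sup\big\{\delta_k(x,\lambda,r):\ k\ge N,\ 0<r<2^{-k}/N\big\}.
\end{align*}
The sequence $\theta_N$ is nonincreasing, and we denote its limit by $\theta$. The masses above are Borel in $(x,\lambda)$ by Fubini's theorem, and they are left-continuous in $r$. Suprema and lower limits in $r$ may therefore be computed along the rationals, and define Borel functions of $(x,\lambda)$.

We first fix the point and let the direction vary.

\begin{lemma}
\label{l:tubes}
Let $x\in\Om$. For $\LL^d$-a.e.\ $\lambda\in\Lambda$, either $M(x,\lambda)=\infty$ or $\theta(x,\lambda)=0$.
\end{lemma}

\begin{proof}
We drop $x$ from the arguments of $M$, $\delta_k$, and $\theta$. No point lies in more than two of the annuli $A_k(x)$, so Fatou's lemma gives
\[
\sum_{k\in\N}\liminf_{r\searrow0}\delta_k(\lambda,r)\le2M(\lambda).
\]
Given $\varepsilon>0$, the set $\{M<\infty\}$ is therefore the union over $h\in\N$ of the Borel sets
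\[
\Sigma_h:=\Big\{\lambda\in\Lambda:\ M(\lambda)\le h,\ \ \liminf_{r\searrow0}\delta_k(\lambda,r)<\varepsilon\ \text{ for all }k\ge h\Big\}.
\]
By inner regularity and the density theorem, almost every $\lambda_0\in\{M<\infty\}$ belongs to a compact subset $K$ of some $\Sigma_h$ and is a density point of $K$. It suffices to show that $\theta(\lambda_0)\le(48L^2)^d\varepsilon$ at each such point, since we may then let $\varepsilon\searrow0$ along a sequence.

Let $N\ge h$ be so large that $4L/N<\min\{1/L,\dist(\lambda_0,\partial\Lambda)\}$. Fix $k\ge N$ and $0<r<2^{-k}/N$, and put $s:=2^{k+2}Lr<4L/N$. Define an outer measure on $\R^d$ by
\[
\nu(W):=2^{kd}\mu\big(\{z\in A_k(x):\ Q_{\lambda'}(z)=Q_{\lambda'}(x)\text{ for some }\lambda'\in W\cap\Lambda\}\big).
\]
Part (1) of Lemma~\ref{l:trans} yields
\begin{equation}
\label{e:upper}
\nu(\BB_t(\lambda))\le(Lt)^d\,\delta_k(\lambda,2^{-k}Lt)\qquad\text{for }\lambda\in\Lambda,\ t>0 .
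\end{equation}
Each $z\in U_{\lambda_0}(x,r)\cap A_k(x)$ satisfies $|Q_{\lambda_0}(z)-Q_{\lambda_0}(x)|<r<s|z-x|/L$, so part (2) yields
\begin{equation}
\label{e:lower}
\delta_k(\lambda_0,r)\le(4L/s)^d\,\nu(\BB_s(\lambda_0)).
\end{equation}

We now assign a radius $t_\lambda\in(0,s)$ to every $\lambda\in\BB_s(\lambda_0)$. If $\lambda\in K$, then by~\eqref{e:upper} and the definition of $\Sigma_h$ we can choose it so that $\nu(\BB_{5t_\lambda}(\lambda))\le\varepsilon(5Lt_\lambda)^d$. If $\lambda\notin K$, we take $t_\lambda:=\dist(\lambda,K)$. In this case $\BB_{t_\lambda}(\lambda)$ misses $K$, while $\BB_{5t_\lambda}(\lambda)$ lies in a ball of radius $6t_\lambda$ centred on $K$. Since $\delta_k\le M\le h$ on $K$, \eqref{e:upper} gives $\nu(\BB_{5t_\lambda}(\lambda))\le h(6Lt_\lambda)^d$. In both cases
\[
\nu(\BB_{5t_\lambda}(\lambda))\le\frac{(6L)^d}{\omega_d}\int_{\BB_{t_\lambda}(\lambda)}\big(\varepsilon+h\mathbf 1_{\R^d\setminus K}\big)\,\di\LL^d .
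\]
All the balls $\BB_{t_\lambda}(\lambda)$ are contained in $\BB_{2s}(\lambda_0)$. Summing over the disjoint subfamily given by Vitali's lemma and using~\eqref{e:lower}, we obtain
\[
\delta_k(\lambda_0,r)\le(48L^2)^d\bigg(\varepsilon+h\,\frac{\LL^d(\BB_{2s}(\lambda_0)\setminus K)}{\LL^d(\BB_{2s}(\lambda_0))}\bigg).
\]
Since $s<4L/N$ and $\lambda_0$ is a density point of $K$, the fraction tends to zero as $N\to\infty$, uniformly in $k$ and $r$. Hence $\theta(\lambda_0)\le(48L^2)^d\varepsilon$.
\end{proof}

We next fix the direction and let the point vary.

\begin{lemma}
\label{l:graph}
Let $\lambda\in\Lambda$, and let $\eta\ll\mu$ be a $\sigma$-finite $Q_\lambda$-atomic measure such that $\theta(x,\lambda)=0$ for $\eta$-a.e.\ $x$. Then every Borel set $E$ with $\eta(E)>0$ contains a compact set of positive $\mu$-measure which is a Lipschitz image of a compact subset of~$\R^d$.
\end{lemma}

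\begin{proof}
Write $Q:=Q_\lambda$, let $j$ be the weight in~\eqref{e:atomic}, and let $f\colon\Om\to[0,\infty)$ be a Borel density of $\eta$ with respect to $\mu$. Since $\eta(\{j=0\})=0$, there is $a\ge1$ such that $E':=E\cap\{f\le a,\ j\ge1/a\}$ has positive and finite $\eta$-measure. By~\eqref{e:atomic},
\begin{equation}
\label{e:proj}
\LL^d(Q(S))\le a\,\eta(S)\le a^2\mu(S)\qquad\text{for every $\sigma$-compact set }S\subseteq E'.
\end{equation}
Let $\varepsilon:=\omega_d/(2^{d+3}a^2)$. Choose $N$ and a compact set $G\subseteq E'$ such that
\[
\eta(G)>0,\qquad\diam G\le2^{-N},\qquad\theta_N(\cdot,\lambda)\le\varepsilon\ \text{ on }G .
\]
The compact set $Y:=Q(G)$ has positive measure, again by~\eqref{e:atomic}. The density theorem provides $r_0>0$ and a compact set $Y_0\subseteq Y$ with $\LL^d(Y_0)>0$ and $\diam Y_0<r_0$, such that $\LL^d(Y\cap\BB_r(y))\ge\omega_dr^d/2$ for all $y\in Y_0$ and $0<r<r_0$. For such $y$ and $r$ we claim that
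\begin{equation}
\label{e:diam}
S:=G\cap Q^{-1}(\BB_r(y))\quad\text{satisfies}\quad\diam S\le2Nr .
\end{equation}

Suppose not, and let $k$ be the integer with $2^{-k-1}<\diam S\le2^{-k}$. Then $k\ge N$ and $2r<2^{-k}/N$. Pick $x_1,x_2\in S$ with $|x_1-x_2|>2^{-k-1}$. Every point of $S$ is within $2^{-k}$ of both $x_1$ and $x_2$, and is farther than $2^{-k-2}$ from at least one of them. Therefore
\[
S\subseteq\bigcup_{i=1,2}U_\lambda(x_i,2r)\cap A_k(x_i),
\]
and $\theta_N(x_i,\lambda)\le\varepsilon$ gives $\mu(S)\le2\varepsilon(2r)^d$. Since $Q(S)=Y\cap\BB_r(y)$, we get from~\eqref{e:proj} that
\[
\tfrac12\,\omega_dr^d\le\LL^d(Q(S))\le2a^2\varepsilon(2r)^d=\tfrac14\,\omega_dr^d .
\]
This contradiction proves~\eqref{e:diam}.

Let $G_0:=G\cap Q^{-1}(Y_0)$ and $x,x'\in G_0$. Applying~\eqref{e:diam} with $y=Q(x)$ and letting $r\searrow|Q(x)-Q(x')|$, we find $|x-x'|\le2N|Q(x)-Q(x')|$. Thus the compact set $G_0$ is a Lipschitz image of $Y_0$, and $\mu(G_0)\ge a^{-2}\LL^d(Y_0)>0$ by~\eqref{e:proj}.
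\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rect}]
The countably $d$-rectifiable Borel subsets of $\Om$ form a class closed under countable unions. As $\mu$ is finite, this class contains a set $R_0$ of maximal $\mu$-measure. It suffices to prove the assertion for almost every $\xi$ in one cap, so we use the coordinates~\eqref{e:chart}. The restriction of $\pi_{e_i}$ to $\xi(\lambda)^\bot$ is a linear isomorphism onto $\R^d$. Hence a $P_{\xi(\lambda)}$-atomic measure is $Q_\lambda$-atomic, with the weight multiplied by a constant.

By Lemma~\ref{l:tubes} and Fubini's theorem, almost every $\lambda\in\Lambda$ satisfies
\begin{equation}
\label{e:good}
\mu\big(\{x\in\Om:\ M(x,\lambda)<\infty,\ \theta(x,\lambda)>0\}\big)=0 .
\end{equation}
Fix such a $\lambda$ and a $\sigma$-finite $Q_\lambda$-atomic measure $\eta\ll\mu$. The number $M(x,\lambda)$ is the maximal function of the push-forward $(Q_\lambda)_\sharp\mu$ at the point $Q_\lambda(x)$. It is therefore finite outside the preimage under $Q_\lambda$ of a Lebesgue null set, and this preimage is $\eta$-negligible by~\eqref{e:atomic}. Together with~\eqref{e:good}, this shows that $\theta(\cdot,\lambda)=0$ $\eta$-almost everywhere. If $\eta(\Om\setminus R_0)$ were positive, Lemma~\ref{l:graph} with $E=\Om\setminus R_0$ would contradict the maximality of~$R_0$.
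\end{proof}

\section{Proof of Theorem~\ref{t:main}}
\label{s:main}

Let $u$, $g$, and $(P_\xi)_{\xi\in\Sph}$ be as in Theorem~\ref{t:main}. We start with the measurability facts, which also show that the quantities in~\eqref{e:eta} are well defined.

\begin{lemma}
\label{l:meas}
There is a Borel function $j\colon\Om\times\Sph\to[0,1]$ such that:
\begin{enumerate}
\item if $j(x,\xi)>0$, then $t^\xi_x\in J_{\hat u^\xi_{P_\xi(x)}}$;
\item for every $\xi$, the measure $\eta_\xi$ is $\sigma$-finite and $P_\xi$-atomic with weight $j(\cdot,\xi)$.
\end{enumerate}
Moreover, $\xi\mapsto\eta_\xi(E_\xi)$ is a Borel function for every Borel set $E\subseteq\Om\times\Sph$.
\end{lemma}

\begin{proof}
Let $v$ be a Borel function which equals $u$ outside a Borel set $Z$ with $\LL^n(Z)=0$. Put
\[
\psi(x,\xi,s):=\arctan\hat v^\xi_{P_\xi(x)}(t^\xi_x+s),
\]
with value $0$ where the slice is not defined. This is a Borel function of $(x,\xi,s)$. By Fubini's theorem, $\ell(x,\xi):=\LL^1(Z^\xi_{P_\xi(x)})$ is Borel, and so are the following upper limits along $h\in\N$:
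\begin{align*}
a^\pm(x,\xi)&:=\limsup_{h\to\infty}\ h\int_0^{1/h}\psi(x,\xi,\pm s)\,\di s,\\
b^\pm(x,\xi)&:=\limsup_{h\to\infty}\ h\int_0^{1/h}|\psi(x,\xi,\pm s)-a^\pm(x,\xi)|\,\di s .
\end{align*}
The time $t^\xi_x$ is a jump point of $\hat v^\xi_{P_\xi(x)}$ exactly when $b^+=b^-=0$, $|a^\pm|<\pi/2$, and $a^+\ne a^-$. Let $j:=|\tan a^+-\tan a^-|\wedge1$ where these conditions hold and $\ell=0$, and let $j:=0$ elsewhere.

Where $\ell=0$, the slices of $u$ and $v$ agree almost everywhere, so that $j(x,\xi)=|[\hat u^\xi_{P_\xi(x)}](t^\xi_x)|\wedge1$. This gives (1). For every $\xi$ the set $\varphi_\xi^{-1}(Z)$ is Lebesgue null, so $\ell(\cdot,\xi)=0$ on $P_\xi^{-1}(y)$ for almost every $y$. By~\eqref{e:param}, the integrands in~\eqref{e:eta} and~\eqref{e:atomic} then agree for almost every~$y$.

Next, a measurable function $f$ of one variable has at most countably many jumps. Indeed, for an upward jump at $t$ there are $q\in\mathbb Q$ and $h\in\N$ such that, for all $0<s<1/h$, the set $\{f>q\}$ fills more than half of $(t,t+s)$ and less than half of $(t-s,t)$. Two such points with the same $q$ and $h$ are at least $1/h$ apart, as one sees by looking at the interval between them. Downward jumps are treated in the same way.

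We may thus apply the Lusin--Novikov theorem to the Borel set
\[
\big\{((y,\xi),x)\in(\R^n\times\Sph)\times\Om:\ P_\xi(x)=y,\ j(x,\xi)>0\big\}.
\]
It shows that $H(y,\xi):=\sum_{x\in E_\xi\cap P_\xi^{-1}(y)}j(x,\xi)$ is a countable sum of nonnegative Borel functions. It also splits $\{j(\cdot,\xi)>0\}$ into countably many Borel sets on which $P_\xi$ is injective, and the bounded parts of these sets have finite $\eta_\xi$-measure. This proves (2). Finally,
\[
\eta_\xi(E_\xi)=\int_{\{w\in\R^n:\ 0<w\cdot\xi<1\}}H(\pi_\xi(w),\xi)\,\di w
\]
is Borel in $\xi$ by Fubini's theorem.
\end{proof}

The assumption $p>1$ enters only in the next lemma.

\begin{lemma}
\label{l:dom}
If $p\in(1,\infty]$ and $\mu:=\mathscr I_{u,p}$ is finite, then $\eta_\xi\ll\mu$ for $\sigma$-a.e.~$\xi$.
\end{lemma}

\begin{proof}
By Minkowski's inequality $\zeta_p$ is countably subadditive, so $\zeta_p(B)\le\mu(B)$ for every Borel set $B$. In particular,
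\[
\hat\eta(E):=\int_{\Sph}\eta_\xi(E_\xi)\,\di\sigma(\xi)
\]
defines a finite Borel measure on $\Om\times\Sph$. Put $\alpha:=1-1/p\in(0,1]$. Let $E$ be a finite union of Borel rectangles $B_i\times\Sigma_i$ with the $B_i$ pairwise disjoint. Two applications of H\"older's inequality give
\[
\hat\eta(E)=\sum_i\int_{\Sigma_i}\eta_\xi(B_i)\,\di\sigma(\xi)\le\sum_i\mu(B_i)\,\sigma(\Sigma_i)^\alpha\le\mu(\Om)^{1-\alpha}\big((\mu\otimes\sigma)(E)\big)^\alpha .
\]
These sets $E$ form an algebra generating the Borel sets, and the inequality between the outer terms is stable under monotone limits. It therefore holds for all Borel sets, and $\hat\eta$ has a Borel density $f$ with respect to $\mu\otimes\sigma$.

Testing on rectangles shows that, for each Borel set $B$, we have $\eta_\xi(B)=\int_Bf(x,\xi)\,\di\mu(x)<\infty$ for $\sigma$-a.e.\ $\xi$. Letting $B$ range over a countable algebra which generates the Borel subsets of $\Om$, we conclude that $\eta_\xi=f(\cdot,\xi)\,\mu$ for $\sigma$-a.e.~$\xi$.
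\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Theorem~\ref{t:rect} to $\mu:=\mathscr I_{u,p}$. By Lemmas~\ref{l:meas} and~\ref{l:dom}, the resulting set $R_0$ satisfies $\eta_\xi(\Om\setminus R_0)=0$ for $\sigma$-a.e.\ $\xi$. Define the Borel sets
\[
X:=\{x\in\Om:\ j(x,\xi)=0\text{ for $\sigma$-a.e.\ }\xi\},\qquad R:=R_0\setminus X .
\]
Then $R$ is countably $(n-1)$-rectifiable, and~\eqref{e:main2} follows from Lemma~\ref{l:meas}(1).

By Fubini's theorem, for $\sigma$-a.e.\ $\xi$ the set $X\cap\{j(\cdot,\xi)>0\}$ is $\mu$-negligible, and hence $\eta_\xi$-negligible. As $\eta_\xi$ is concentrated on $\{j(\cdot,\xi)>0\}$, we get $\eta_\xi(X)=0$. Thus $\eta_\xi(\Om\setminus R)=0$ for $\sigma$-a.e.\ $\xi$, which by~\eqref{e:eta} is exactly~\eqref{e:main1}.
\end{proof}

\begin{remark}
The proof uses only that there is a finite Borel measure $\mu$ with $\eta_\xi\ll\mu$ for almost every $\xi$. This condition is also necessary. Indeed, suppose that~\eqref{e:main1} holds for a countably $(n-1)$-rectifiable set $R$, which we may enlarge to a Borel one. Since $P_\xi$ is Lipschitz, $\eta_\xi\ll\HH^{n-1}\restr R$ for almost every $\xi$, and this $\sigma$-finite measure is equivalent to a finite one.
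\end{remark}

\begin{remark}
For the functions of generalised bounded deformation of \cite[Section~6]{AT}, a dominating measure is part of the definition of the space. Hence \eqref{e:main1} and~\eqref{e:main2} hold for them without the rigid interpolation condition and the weak Poincar\'e inequality which are used there to verify the oscillation hypothesis.
\end{remark}

\end{document}
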